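\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}_{\C}}
\newcommand{\pvol}{\operatorname{pvol}_{\C}}
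\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the classification of hyperbolic Dehn fillings by pseudo complex volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon classified the Dehn fillings with large coefficients of a $2$-cusped hyperbolic $3$-manifold by their pseudo complex volume, and showed that this invariant determines the complex volume. We give a short proof of these results that quotes no theorem on unlikely intersections. It combines an elementary height estimate with the symplectic geometry of the holonomy variety. The bound on the number of fillings with a given pseudo complex volume, and the statement on complex volumes, are obtained for any number of cusps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $\cM$ be an oriented complete hyperbolic $3$-manifold of finite volume with $n$ cusps. For a tuple of slopes $\alpha=(\alpha_1,\dots,\alpha_n)$, with $\alpha_k=p_k/q_k$, write $\cM_\alpha$ for the corresponding Dehn filling. Our starting point is the following classical theorem \cite{Thu,NZ,Yos}, in which $\vol$ is the complex volume.

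\begin{theorem}[Thurston, Neumann--Zagier, Yoshida]
If every $|p_k|+|q_k|$ is large, then $\cM_\alpha$ is hyperbolic, the cores of the added solid tori are closed geodesics, and their complex lengths $\lambda_1,\dots,\lambda_n$ satisfy
\[
\vol\cM_\alpha\equiv\vol\cM-\frac{\pi}{2}\sum_k\lambda_k+O\Big(\sum_k(|p_k|+|q_k|)^{-4}\Big)\mod\sqrt{-1}\,\pi^2\Z .
\]
\end{theorem}

Jeon \cite{J1,J3} proposed the main term of this formula as an invariant in its own right.

\begin{definition}
Suppose that $\cM_\alpha$ is hyperbolic and that its cores form, up to isotopy, a link of closed geodesics. Its \emph{pseudo complex volume} is
\[
\pvol\cM_\alpha=\vol\cM-\frac{\pi}{2}\sum_k\lambda_k\mod\sqrt{-1}\,\pi^2\Z .
\]
A \emph{coincidence} is a pair $(\alpha,\alpha')$ with $\pvol\cM_\alpha=\pvol\cM_{\alpha'}$. It is \emph{long} if all $|p_k|+|q_k|$ and $|p'_k|+|q'_k|$ exceed a sufficiently large constant depending only on $\cM$.
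\end{definition}

\begin{question}[Jeon]
How many fillings can share a pseudo complex volume, and how are their slopes related?
\end{question}

Jeon answered this in \cite{J3} for large coefficients when the cusp shapes are non-symmetric, and in \cite{J1} for arbitrary $2$-cusped manifolds. We give a new proof of the five main theorems of \cite{J1}, namely Theorems 1.10, 1.13, 1.14, 1.15 and 1.21 there. We state them in that order.

\begin{theorem}\label{thm:count}
For any $n$, the number of Dehn fillings of $\cM$ with a given pseudo complex volume is bounded by a constant depending only on $\cM$.
\end{theorem}

Let $\mathrm{GL}_2(\Q)$ act on slopes, and on non-real numbers, by M\"obius transformations.

\begin{theorem}\label{thm:finite}
Let $n=2$. There is a finite set $S\subset\mathrm{GL}_2(\Q)$ such that every long coincidence satisfies
\[
(\alpha'_1,\alpha'_2)=(\sigma(\alpha_1),\phi(\alpha_2))\quad\text{or}\quad(\alpha'_1,\alpha'_2)=(\sigma(\alpha_2),\phi(\alpha_1))
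\]
for some $\sigma,\phi\in S$.
\end{theorem}

The cusp shapes $\tau_1,\tau_2$ are \emph{relatively dependent} if they lie in one $\mathrm{GL}_2(\Q)$-orbit, and \emph{relatively independent} otherwise. If no quadratic field contains both and one of them is quadratic, they are relatively independent. Hence the next statement covers all the cases listed in \cite[Theorem 1.14]{J1}.

\begin{theorem}\label{thm:explicit}
Let $n=2$, and suppose that no quadratic field contains both $\tau_1$ and $\tau_2$.
\begin{enumerate}
\item If $\tau_1,\tau_2$ are relatively independent, every long coincidence satisfies $(\alpha'_1,\alpha'_2)=(\sigma_1^a(\alpha_1),\sigma_2^b(\alpha_2))$ for some $a,b\in\Z$. Here $\sigma_k$ is a rational M\"obius transformation determined by $\tau_k$. It has order $2$ if $\tau_k\in\Q(\sqrt{-1})$, has order $3$ if $\tau_k\in\Q(\sqrt{-3})$, and is the identity otherwise.
\item If $\tau_1,\tau_2$ are relatively dependent, then in every long coincidence $(\alpha'_1,\alpha'_2)$ is $(\alpha_1,\alpha_2)$ or $(\rho^{-1}(\alpha_2),\rho(\alpha_1))$. Here $\rho$ is a rational M\"obius transformation determined by $\tau_1,\tau_2$.
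\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:volume}
For any $n$, every long coincidence satisfies $\vol\cM_\alpha=\vol\cM_{\alpha'}$.
\end{theorem}

In \cite{J1} these results are derived from the following case of the Zilber--Pink conjecture. We write $\G=\C^*$; the holonomy variety $\cX\subset\G^{2n}$ and its Dehn filling points are recalled in Section \ref{sec:back}.

\begin{theorem}\label{thm:zp}
Let $n=2$. There is a finite set $\mathcal H$ of $4$-dimensional algebraic subgroups of $\G^8$ with the following property. If $P\in\cX\times\cX$ is the pair of Dehn filling points of a long coincidence, then for some $H\in\mathcal H$ the set $(\cX\times\cX)\cap H$ has a $2$-dimensional component containing $P$ and the identity.
\end{theorem}

Theorems \ref{thm:count} and \ref{thm:volume} are stated in \cite{J1} for $n=2$. For general $n$ they settle the first part of Question 1.8 there and, for long coincidences, one direction of Conjecture 1.16. Our constants are not explicit.

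\subsection{Key idea}
We follow Jeon in regarding a coincidence as an unlikely intersection of $\cX\times\cX$ with an algebraic subgroup. His proof then examines the possible anomalous subvarieties case by case. It relies on his height bound \cite{J2}, which builds on Habegger's \cite{H1}, and on theorems of Bombieri--Masser--Zannier \cite{BMZ1,BMZ2}, Maurin \cite{Mau} and Zhang \cite{Zha}. We use none of these results. Apart from Dehn filling theory and basic algebraic geometry, we need only the product formula, Jensen's formula and Minkowski's theorem.

The logarithm of $\cX$ is a Lagrangian submanifold of a symplectic space, and the Dehn filling equations define real Lagrangian subspaces. Since the cusp shapes are not real, the tangent space at the complete structure is transverse to \emph{every} real isotropic subspace, and so to every limit of the subgroups that concern us. This is what makes an elementary height estimate applicable.

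Given a sequence of coincidences, let $W$ be a smallest rational subspace containing the logarithms of infinitely many of their points. The height estimate bounds $\dim W$ from above, and this forces $W$ to be symplectic. The equality of pseudo complex volumes then shows that $W$ is the graph of a symplectic map. Thus finitely many linear ``partial symmetries'' of the holonomy variety account for all long coincidences (Theorem \ref{thm:main}). The five theorems follow quickly from this.

Several ingredients have precedents. The Lagrangian property is due to Neumann and Zagier \cite{NZ}, and transversality at the complete structure was used to bound heights in \cite{J2}. Approximating real linear forms by characters and counting preimages is Habegger's method \cite{H1}. Proposition \ref{prop:height} is close to the results of \cite{H1,H2}, and we claim no novelty for its statement. Heights attached to real linear forms also appear in \cite{DM} and, for abelian varieties, in \cite{OAI}. Lemma \ref{lem:upper} adapts the auxiliary polynomial proof of quasi-equivalence of heights (see \cite{H3}), and Lemma \ref{lem:lower} is a form of Zhang's inequality \cite{Zha} for hypersurfaces (see \cite{DP}). We prove all three. The comparison of Taylor coefficients in Section \ref{sec:class} is akin to one in \cite{JO}, where the $1$-cusped case is studied.

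\subsection{Outline of the paper}
Section \ref{sec:back} fixes notation and lists the facts we quote. Section \ref{sec:prelim} proves the height estimate. Section \ref{sec:zp} constructs the partial symmetries and proves Theorem \ref{thm:zp}. Theorem \ref{thm:volume} is proved in Section \ref{sec:vol}, and Theorems \ref{thm:count}--\ref{thm:explicit} in Section \ref{sec:class}.

\section{Background}\label{sec:back}

A subspace of $\R^m$ is \emph{rational} if it is spanned by integer vectors. A subscript $\C$ denotes complexification. The maps $\exp$ and $\log$ act coordinatewise. Submanifolds through $0$ are treated as germs, and are represented by small connected neighbourhoods of $0$.

\subsection{Holonomy variety}
Let $V=V_1\oplus\dots\oplus V_n$, where $V_k=\R^2$ has coordinates $(u_k,v_k)$, and put
\[
\omega(y,y')=\sum_k(u_kv'_k-v_ku'_k).
\]

\begin{theorem}[\cite{Thu,NZ}]\label{thm:NZ}
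The logarithmic holonomies $u_k,v_k$ of the meridians and longitudes identify the small deformations of the complete structure of $\cM$ with a submanifold $\cL\subset V_\C$ of the form
\[
v_k=\frac12\frac{\partial\Phi}{\partial u_k},\qquad \Phi(u)=\sum_k\tau_ku_k^2+O(|u|^4),\qquad\Im\tau_k>0,
\]
where $\Phi$ is holomorphic and even in each variable. The set $\exp\cL$ lies in an irreducible $n$-dimensional algebraic variety $\cX\subset\G^{2n}$, the holonomy variety. The squared trace of any element of $\pi_1\cM$ is an even holomorphic function on $\cL$, algebraic over the function field of $\cX$.
\end{theorem}

As the graph of a gradient, $\cL$ has Lagrangian tangent spaces. Its tangent space at $0$ is $T=\bigoplus_k\C(1,\tau_k)$, and
\begin{equation}\label{eq:definite}
\omega(t,\bar t)=-2\sqrt{-1}\sum_k|u_k|^2\Im\tau_k\qquad\text{for } t=(u_k,\tau_ku_k)_k\in T .
\end{equation}

\subsection{Dehn filling}
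Write $\alpha_k=p_k/q_k$ with $p_k,q_k$ coprime, and choose integers $r_k,s_k$ with $p_ks_k-q_kr_k=1$.

\begin{theorem}[\cite{Thu,NZ,Yos}]\label{thm:fill}
If all $|p_k|+|q_k|$ are large, the hyperbolic structure of $\cM_\alpha$ is given by a point $x\in\cL$ with
\[
p_ku_k+q_kv_k=-2\pi\sqrt{-1},\qquad r_ku_k+s_kv_k=\lambda_k,\qquad\Re\lambda_k>0 .
\]
It tends to $0$ as all $|p_k|+|q_k|$ tend to infinity. The Dehn filling point $\exp x$ and the traces of $\cM_\alpha$ are algebraic. For a universal constant $c_0$ and any path in $\cL$,
\begin{equation}\label{eq:vol}
\vol\cM_\alpha\equiv\pvol\cM_\alpha+c_0\int_0^x\omega(y,dy)\mod\sqrt{-1}\,\pi^2\Z .
\end{equation}
\end{theorem}

Put $\gamma_k=(-q_k,p_k)$ and $\delta_k=(-s_k,r_k)$ in $V_k$. Then $\omega(\gamma_k,\delta_k)=1$ and
\begin{equation}\label{eq:point}
\omega(x,\gamma_k)=-2\pi\sqrt{-1},\qquad\omega(x,\delta_k)=\lambda_k,\qquad x=\sum_k\big(\lambda_k\gamma_k+2\pi\sqrt{-1}\,\delta_k\big).
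\end{equation}
The $\gamma_k$ span a real Lagrangian subspace $\Lambda\subset V$. Along a sequence of fillings in which every $|p_k|+|q_k|$ tends to infinity, no non-zero vector lies in infinitely many of the $\Lambda$. Primes will denote the same objects for $\alpha'$. A coincidence is the relation
\begin{equation}\label{eq:relation}
\sum_k\lambda_k-\sum_k\lambda'_k\in2\pi\sqrt{-1}\,\Z .
\end{equation}

\subsection{Heights}
See \cite[Chapter 1]{BG} for this material. Let $h$ be the absolute logarithmic Weil height. For $P\in\G^m(\Qbar)$ put $h(P)=\sum_jh(P_j)$, and for $a\in\Z^m$ put $P^a=\prod_jP_j^{a_j}$. For $\theta\in\R^m$ define
\[
h_\theta(P)=\frac12\sum_w\frac{[\mathbb K_w:\Q_w]}{[\mathbb K:\Q]}\,\Big|\sum_j\theta_j\log|P_j|_w\Big|,
\]
where $w$ runs over the places of a number field $\mathbb K$ containing the $P_j$. This is a seminorm in $\theta$. By the product formula,
\begin{equation}\label{eq:seminorm}
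h_a(P)=h(P^a)\quad(a\in\Z^m),\qquad h_\theta(P)\le|\theta|_\infty\,h(P).
\end{equation}
A sequence in an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms.

For a non-zero polynomial $F(z_0,\dots,z_d)$, let $\mu(F)$ be the mean of $\log|F|$ over $(S^1)^{d+1}$. It satisfies $\mu(FG)=\mu(F)+\mu(G)$ and $\mu(F)\le\log\|F\|$, where $\|F\|$ is the Euclidean norm of the coefficient vector. If $F_0(z_1,\dots,z_d)$ is the leading coefficient of $F$ in $z_0$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
\mu(F)=\mu(F_0)+\int_{(S^1)^d}\ \sum_{F(\xi,w)=0}\log^+|\xi|\;dw ,
\end{equation}
where $dw$ has total mass $1$. By iteration, $\mu(F)\ge0$ whenever the lexicographically leading coefficient of $F$ is a non-zero integer.

\section{Preliminaries}\label{sec:prelim}

This section does not involve hyperbolic geometry. Its goal is Proposition \ref{prop:height}.

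\subsection{Three lemmas}

\begin{lemma}\label{lem:log}
Let $Y\subset\G^m$ be irreducible and let $0\ne c\in\C^m$. If $c\cdot\log P$ is constant on some non-empty analytically open subset of $Y$, then $P^a$ is constant on $Y$ for some $0\ne a\in\Z^m$.
\end{lemma}

\begin{proof}
The form $\sum c_j\,dP_j/P_j$ vanishes on $Y$. Taking residues on a normal projective model gives $\sum c_j\operatorname{ord}_D(P_j)=0$ for every prime divisor $D$. These linear equations in $c$ have integer coefficients, so they have a non-zero integer solution $a$. Then $P^a$ has no zeros or poles.
\end{proof}

In the next two lemmas, $F\in\Z[z_0,\dots,z_d]$ is non-constant and irreducible, and $d\ge1$. Note that a polynomial over $\Q$ not divisible by $F$ vanishes identically on no component of $\{F=0\}$.

\begin{lemma}\label{lem:upper}
Let $D=\deg_{z_0}F\ge1$ and $D'=\max_{j\ge1}\deg_{z_j}F$. The algebraic points of a dense Zariski open subset of $\{F=0\}$ satisfy
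\[
h(z_0)\le(2d+1)\frac{D'}{D}\sum_{j\ge1}h(z_j)+O_F(1).
\]
\end{lemma}

\begin{proof}
We look for a non-zero $Q\in\Q[z]$, of degree $<2D$ in $z_0$ and $\le2dD'$ in each other variable, such that $QF$ has no term whose degree in $z_0$ lies in $[D,2D)$. There are $2D(2dD'+1)^d$ unknowns and at most $D((2d+1)D'+1)^d$ linear conditions. Since $(1+\frac1{2d})^d<2$, such a $Q$ exists. Thus
\[
QF=z_0^{2D}A_1-A_0,
\]
where $A_0,A_1$ have degree $<D$ in $z_0$ and $\le(2d+1)D'$ in the other variables. Comparing degrees in $z_0$ shows that $A_1\ne0$ and that $F$ does not divide $A_1$. Where $F=0$ and $A_1\ne0$ we have $z_0^{2D}=A_0/A_1$, and hence
\[
2D\,h(z_0)\le D\,h(z_0)+(2d+1)D'\sum_{j\ge1}h(z_j)+O_F(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Delta=\sum_{j\ge0}\deg_{z_j}F$. The algebraic points of a dense Zariski open subset of $\{F=0\}$ satisfy
\[
\sum_{j\ge0}h(z_j)\ge\frac{\mu(F)}{\Delta}-1 .
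\]
\end{lemma}

\begin{proof}
Let $L$ be a large integer, and let $\cP$ be the space of real polynomials of degree $<L$ in each variable, with the norm $\|\cdot\|$. The multiples of $F$ in $\cP$ form a subspace $\cP_F$ with basis $z^bF$, $0\le b_j<L-\deg_{z_j}F$. Its dimension is $s\sim L^{d+1}$ and its codimension is $r\sim\Delta L^d$. By Gauss's lemma this basis generates the lattice $\cP_F\cap\Z[z]$.

Order the basis lexicographically. The distance from a basis vector to the span of the earlier ones is $\|RF\|$ for some real polynomial $R$ with leading coefficient $1$. It is therefore at least $e^{\mu(R)+\mu(F)}\ge e^{\mu(F)}$. So $\cP_F\cap\Z[z]$ has covolume at least $e^{s\mu(F)}$. The orthogonal projection of $\cP\cap\Z[z]$ to $\cP_F^\perp$ is a lattice with the reciprocal covolume. By Minkowski's theorem there is $Q\in\cP\cap\Z[z]$, not divisible by $F$, whose projection $Q_0$ satisfies
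\[
\|Q_0\|\le\sqrt r\,e^{-s\mu(F)/r}.
\]

Let $z$ be algebraic with $F(z)=0\ne Q(z)$. At a finite place, $|Q(z)|_w\le\prod_j\max(1,|z_j|_w)^L$. At an infinite place the same bound holds with the extra factor $L^{(d+1)/2}\|Q_0\|$, because $Q$ and $Q_0$ agree at every conjugate of $z$. The product formula gives
\[
\sum_jh(z_j)\ge\frac{s\,\mu(F)}{rL}-\frac{\log\big(\sqrt r\,L^{(d+1)/2}\big)}{L}.
\]
The right side tends to $\mu(F)/\Delta$ as $L\to\infty$, so it suffices to fix $L$ large.
\end{proof}

\subsection{The height estimate}

\begin{proposition}\label{prop:height}
Let $Y\subset\G^m$ be an irreducible variety over $\Qbar$ of dimension $d\ge1$, on which no non-trivial monomial is constant. Let $\theta_0,\dots,\theta_d\in\R^m$ be linearly independent, and suppose that
\[
\Theta(P)=(\theta_0\cdot\log P,\dots,\theta_d\cdot\log P)
\]
has rank $d$ at some smooth point of $Y$. Then there is no generic sequence $P_i\in Y(\Qbar)$ such that $h_{\theta_j}(P_i)\le\epsilon_i\,h(P_i)$ for $0\le j\le d$, with $\epsilon_i\to0$.
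\end{proposition}

\begin{proof}
Suppose that $(P_i)$ is such a sequence. Below, $c$ and $C$ denote positive constants depending only on $Y$ and the $\theta_j$.

\smallskip
\emph{Step 1: a base point.} Fix a small connected open set $\cU$ in the smooth locus of $Y$, and a branch of $\log$ on it, such that $\Theta$ embeds $\cU$ as a hypersurface $\Sigma\subset\C^{d+1}$. By Lemma \ref{lem:log}, $\Sigma$ lies in no affine hyperplane.

We claim that $\Re z\notin T_z\Sigma$ for some $z\in\Sigma$. Let $\mathbf n(z)\ne0$ be a holomorphic linear form with kernel $T_z\Sigma$. If the claim fails, the function $\mathbf n(z)\cdot(z+\overline{z'})$ on $\Sigma\times\Sigma$ vanishes on the diagonal. It is holomorphic in $z$ and antiholomorphic in $z'$, so it vanishes identically. Fixing $z$ then puts $\Sigma$ in an affine hyperplane, a contradiction.

Fix such a point $z=\Theta(P_*)$. Our hypotheses are unaffected by an invertible real linear change of the $\theta_j$, so we may assume that $\Re z=(1,0,\dots,0)$. Then $\theta_1\cdot\log,\dots,\theta_d\cdot\log$ are local coordinates on $Y$ at $P_*$, and take purely imaginary values there. Shrink $\cU$ around $P_*$ so that $\log$ is bounded and $\Re(\theta_0\cdot\log)>2/3$ on $\cU$.

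\smallskip
\emph{Step 2: counting preimages.} For a large integer $N$, choose $a_j\in\Z^m$ with $|a_j-N\theta_j|_\infty\le1$. By \eqref{eq:seminorm}, for fixed $N$ and large $i$,
\begin{equation}\label{eq:small}
h(P_i^{a_j})\le Nh_{\theta_j}(P_i)+h(P_i)\le2h(P_i).
\end{equation}
Put $\varphi(P)=(P^{a_1},\dots,P^{a_d})$. As $N\to\infty$, the maps $N^{-1}(a_j\cdot\log)_{j\ge1}$ converge uniformly on $\cU$ to the coordinates of Step 1. So for large $N$ their images contain a fixed polydisc centred at a purely imaginary point. Hence $\varphi:Y\to\G^d$ is dominant, and every $w\in(S^1)^d$ has at least $cN^d$ preimages in $\cU$: one for each logarithm of $w$ in $N$ times this polydisc. Also $|P^{a_0}|\ge e^{N/2}$ on $\cU$.

Let $f$ be either $P^{a_0}$ or a coordinate function of $\G^m$. The image of $(f,\varphi):Y\to\G^{d+1}$ is dense in a hypersurface $Z$, and the images of the $P_i$ are generic in $Z$. Let $\kappa$ be the degree of $Y\to Z$, and let $F\in\Z[z_0,\dots,z_d]$ be an irreducible polynomial vanishing on $Z$. Then $\{F=0\}$ is the union of the conjugates of $Z$, of which there are at most $C$. We record two estimates.
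\begin{enumerate}
\item[(a)] For almost every $w\in(S^1)^d$, the polynomial $F(\cdot,w)$ is non-zero and has at least $cN^d/\kappa$ roots in $f(\cU)$.
\item[(b)] If $f=P^{a_0}$, then $\deg_{z_j}F\le CN^d/\kappa$ for all $j$. If $f$ is a coordinate, then $\deg_{z_j}F\le CN^{d-1}/\kappa$ for $j\ge1$.
\end{enumerate}
For (a), the points of $Z$ with more than $\kappa$ preimages lie over a proper subvariety of $\G^d$, which meets $(S^1)^d$ in a null set. For (b), intersect $Z$ with a general line parallel to the $z_j$-axis. Each intersection point has $\kappa$ preimages in $Y$, and these are isolated solutions of $d$ monomial equations. The exponents are $O(N)$, except in an equation involving a coordinate $f$, where they are $O(1)$. Now apply B\'ezout's theorem.

\smallskip
\emph{Step 3: the heights are bounded.} Let $f$ be a coordinate. By (a), $\deg_{z_0}F\ge cN^d/\kappa$. So (b), Lemma \ref{lem:upper} and \eqref{eq:small} give $h(f(P_i))\le\frac CNh(P_i)+O_N(1)$ for large $i$. Summing over the coordinates and taking $N$ large shows that $h_*=\sup_ih(P_i)$ is finite.

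\smallskip
\emph{Step 4: the contradiction.} Let $N$ again be an arbitrary large integer, and let $f=P^{a_0}$. The roots in (a) have modulus at least $e^{N/2}$, so $\mu(F)\ge cN^{d+1}/\kappa$ by \eqref{eq:jensen}. By (b), Lemma \ref{lem:lower} and \eqref{eq:small}, for large $i$,
\[
cN-1\le\sum_{j=0}^dh(P_i^{a_j})\le2(d+1)h_* .
\]
This is false for large $N$.
\end{proof}

\section{A weak version of the Zilber--Pink conjecture}\label{sec:zp}

\subsection{The rational span is symplectic}
An \emph{algebraic branch} is a complex submanifold $\cZ\subset\C^m$ through $0$ such that $\exp\cZ$ lies in an algebraic variety of dimension $\dim\cZ$. For $z\in\C^m$, let $K(z)\subset\R^m$ be the common kernel of the integer linear forms $a$ with $a\cdot z\in2\pi\sqrt{-1}\,\Z$. It is the direction of the smallest algebraic subgroup containing $\exp z$.

\begin{proposition}\label{prop:span}
Let $\Omega$ be an alternating form on $\R^m$, possibly degenerate. Let $\cZ\subset\C^m$ be an algebraic branch such that $T_0\cZ$ is isotropic and
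\begin{equation}\label{eq:pos}
\Omega(t,\bar t)\ne0\qquad\text{for }0\ne t\in T_0\cZ .
\end{equation}
Let $z_i\in\cZ$ tend to $0$, with each $P_i=\exp z_i$ algebraic. Suppose that each $K_i=K(z_i)$ is isotropic, and that no non-zero vector lies in infinitely many $K_i$. Then, after passing to a subsequence, there is a rational subspace $W$ such that:
\begin{enumerate}
\item $W_\C$ contains every $z_i$, and $W'_\C$ contains only finitely many for each rational $W'\subsetneq W$;
\item $\Omega$ is non-degenerate on $W$, and each $K_i$ is a Lagrangian subspace of $W$;
\item $\cY=\cZ\cap W_\C$ is smooth at $0$, and $W_\C=T_0\cY\oplus\overline{T_0\cY}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rational $W$ of least dimension such that $W_\C$ contains infinitely many $z_i$, and keep only those. Then (1) holds and $K_i\subset W$. We may assume that the $K_i$ have the same dimension and converge to a subspace $K$. The spaces $K_i$ and $K$ are real and isotropic, so by \eqref{eq:pos} their complexifications meet $T_0\cZ$ trivially. Put $T_W=T_0\cZ\cap W_\C$.

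We first attach a variety to the sequence. Let $X$ be the Zariski closure of $\exp\cZ$ and let $\nu:\widetilde X\to X$ be its normalization. As $\exp\cZ$ is a smooth branch of $X$, it is the biholomorphic image of a neighbourhood of a point $o\in\widetilde X$. Lift the $P_i$ to this neighbourhood. Let $\widetilde Y$ be a minimal Zariski closed set containing the lifts for infinitely many $i$, and keep only those $i$. Then $Y=\nu(\widetilde Y)$ is irreducible and $(P_i)$ is generic in it. In particular $Y$ is defined over $\Qbar$ and lies in the torus $\exp W_\C$. Let $d=\dim Y$. Since $o\in\widetilde Y$, a neighbourhood of $o$ in $\widetilde Y$ gives an analytic set $\cY'\subset\cY$ through $0$, of pure dimension $d$, with $\exp\cY'\subset Y$. Hence
\begin{equation}\label{eq:dims}
d\le\dim_0\cY\le\dim T_W\le\dim W-\dim K .
\end{equation}

We claim that $\dim W-\dim K=d$. If $d=0$, then $z_i=0$ and $W=0$. So suppose that $d\ge1$ and $\dim W-\dim K\ge d+1$. We apply Proposition \ref{prop:height} in the torus $\exp W_\C$, using a basis of $W\cap\Z^m$ for coordinates. A monomial $P^a$ that is constant on $Y$ equals $1$ there. Then $a\cdot z_i=0$ for large $i$, so $a=0$ by (1). Next, choose $z\in\cY'$ such that $\exp z$ is a smooth point of $Y$, and so close to $0$ that $T_z\cZ\cap K_\C=0$. Among the real linear forms on $W$ that vanish on $K$, we can then choose $d$ that are independent on $T_z\cY'$. Adding one more, we get linearly independent forms $\theta_0,\dots,\theta_d$ satisfying the rank hypothesis.

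Each $\theta_j$ is a limit of forms $\theta_{j,i}$ vanishing on $K_i$. Such a form is a real combination of integer forms $a$ with $P_i^a=1$, so $h_{\theta_{j,i}}(P_i)=0$. Therefore
\[
h_{\theta_j}(P_i)\le|\theta_j-\theta_{j,i}|_\infty\,h(P_i),
\]
contrary to Proposition \ref{prop:height}. This proves the claim.

Thus equality holds throughout \eqref{eq:dims}. The Zariski tangent space of $\cY$ at $0$ lies in $T_W$, so $\cY$ is smooth at $0$ with tangent space $T_W$. Moreover $W_\C=T_W\oplus(K_i)_\C$. Let $r\in W$ be orthogonal to all of $W$, and write $r=t+b$ accordingly. Then $\Omega(t,\bar t)=\Omega(r-b,r-\bar b)=0$, so $t=0$ and $r\in K_i$. This holds for every $i$, so $r=0$. Hence $\Omega$ is non-degenerate on $W$, and the complementary isotropic subspaces $T_W$ and $(K_i)_\C$ are Lagrangian. Finally, if $t$ and $\bar t$ both lie in $T_W$, then $\Omega(t,\bar t)=0$ and so $t=0$. This gives (3).
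\end{proof}

\subsection{Partial symmetries}
If an alternating form is non-degenerate on a subspace $W$, we write $\Pi_W$ for the projection onto $W$ along its orthogonal complement. We shall use the following remark several times:
\begin{equation}\label{eq:proj}
\text{if $I$ is isotropic and contains a Lagrangian subspace $I_0$ of $W$, then $\Pi_W(I)=I_0$.}
\end{equation}
Indeed, $\Pi_W(I)$ lies in $W$ and is orthogonal to $I_0$.

\begin{definition}
A \emph{partial symmetry} of $\cL$ is an isomorphism $g:U\to U'$ between rational subspaces of $V$, defined over $\Q$, such that $\omega$ is non-degenerate on $U$, $g$ preserves $\omega$, and
\[
\cY_g=\{y\in\cL\cap U_\C:\ gy\in\cL\}
\]
is, near $0$, a manifold of dimension $\frac12\dim U$. We put $B_g=g\circ\Pi_U:V\to V$.
\end{definition}

\begin{theorem}\label{thm:main}
For any $n$, there is a finite set $\mathcal G$ of partial symmetries of $\cL$ such that, for every long coincidence, some $g\in\mathcal G$ satisfies
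\begin{equation}\label{eq:main}
x\in\cY_g,\qquad x'=gx,\qquad B_g(\Lambda)\subset\Lambda' .
\end{equation}
\end{theorem}

\begin{proof}
There are countably many partial symmetries $g_1,g_2,\dots$. If the theorem fails, then for each $i$ there is a coincidence with all $|p_k|+|q_k|$ and $|p'_k|+|q'_k|$ larger than $i$ for which none of $g_1,\dots,g_i$ satisfies \eqref{eq:main}. It suffices to find one $g$ satisfying \eqref{eq:main} for infinitely many of these coincidences.

Work in $V\oplus V$ with the form $\Omega=\omega\oplus\omega$, the branch $\cZ=\cL\times\cL$ and the points $z_i=(x,x')$. Here and below we omit the index $i$ from the data of the $i$-th coincidence. The first equation in \eqref{eq:point} gives $K_i\subset\Lambda\oplus\Lambda'$. Together with \eqref{eq:definite}, this shows that Proposition \ref{prop:span} applies. Let $W$ and $\cY$ be as given there. By \eqref{eq:proj},
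\begin{equation}\label{eq:stable}
\Pi_W(\Lambda\oplus\Lambda')=K_i,\qquad\Pi_W(T_z\cZ)=T_z\cY\quad\text{for $z\in\cY$ near $0$}.
\end{equation}
Let $E(y,y')=(y,-y')$, and let $A:W\to W$ be the restriction of $\Pi_W\circ E$. It is defined over $\Q$. We shall show that $A=0$.

Put $\delta=(\sum_k\delta_k,\sum_k\delta'_k)$. The relation \eqref{eq:relation} says that the integer form $\Omega(\cdot,E\delta)$ takes a value in $2\pi\sqrt{-1}\,\Z$ at $z_i$. So this form vanishes on $K_i$. By \eqref{eq:point}, $Ez_i$ differs from $2\pi\sqrt{-1}\,E\delta$ by an element of $(\Lambda\oplus\Lambda')_\C$. Hence $Ez_i$, and with it $Az_i$, is orthogonal to $K_i$. As $K_i$ is Lagrangian in $W$, we get $Az_i\in(K_i)_\C$. In particular,
\begin{equation}\label{eq:null}
\Omega(Az_i,\overline{Az_i})=0 .
\end{equation}

Since $\cZ$ is a product, $E$ preserves each $T_z\cZ$. So $A$ preserves $T_z\cY$, by \eqref{eq:stable}. Now $A$ is real and $W_\C=T_z\cY\oplus\overline{T_z\cY}$ for $z$ near $0$, so $A$ has the constant rank $\frac12\operatorname{rank}A$ on $\cY$. By the constant rank theorem, $A$ maps a neighbourhood of $0$ in $\cY$ onto a manifold whose tangent space at $0$ lies in $T_0\cY$. If $Az_i\ne0$ for infinitely many $i$, the vectors $Az_i/|Az_i|$ therefore accumulate at a unit vector $t\in T_0\cY$. Then \eqref{eq:null} gives $\Omega(t,\bar t)=0$, contrary to \eqref{eq:pos}. So $z_i\in(\ker A)_\C$ for large $i$, and $A=0$ by Proposition \ref{prop:span}(1).

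The vanishing of $A$ means that $\omega(a,b)=\omega(a',b')$ for all $(a,a'),(b,b')\in W$. On $W$, then, $\Omega$ is twice the pull-back of $\omega$ under either projection $W\to V$. As $\Omega$ is non-degenerate on $W$, both projections are injective. Hence $W$ is the graph of a rational $\omega$-preserving isomorphism $g:U\to U'$, with $\omega$ non-degenerate on $U$. The set $\cY_g$ is the first projection of $\cY$. So $g$ is a partial symmetry, $x\in\cY_g$ and $x'=gx$. Finally, pairing with the elements $(b,gb)$ of $W$ shows that
\[
\Pi_W(a,0)=\tfrac12(\Pi_Ua,\,B_ga)\qquad(a\in V),
\]
so \eqref{eq:stable} gives $B_g(\Lambda)\subset\Lambda'$.
\end{proof}

Since $\mathcal G$ is finite and $x\to0$, we may assume from now on that $x$ lies in a connected smooth neighbourhood of $0$ in $\cY_g$, which we again call $\cY_g$.

\subsection{Proof of Theorem \ref{thm:zp}}
We attach a subgroup $H$ to each $g\in\mathcal G$ that occurs in \eqref{eq:main}. As $x\ne0$, the dimension of $U$ is $2$ or $4$.

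If $\dim U=4$, let $H=\exp\{(y,gy):y\in V_\C\}$. Its first projection to $\G^4$ is finite, so $(\cX\times\cX)\cap H$ has dimension at most $2$. It contains the exponential of $\{(y,gy):y\in\cY_g\}$.

If $\dim U=2$, let $H=\exp U_\C\times\exp U'_\C$. Since $T$ is not real, the irreducible surface $\cX$ equals neither $\exp U_\C$ nor $\exp U'_\C$. So $(\cX\times\cX)\cap H$ again has dimension at most $2$. It contains the exponential of $\cY_g\times g\cY_g$.

In both cases $\dim H=4$, and the intersection contains a connected complex surface passing through the identity and $P=\exp(x,x')$. This smooth surface lies in a single component. \qed

\section{From pseudo complex volume to complex volume}\label{sec:vol}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Take $g$ as in \eqref{eq:main}, and join $0$ to $x$ by a path in $\cY_g$. Its image under $g$ joins $0$ to $x'$ in $\cL$. Since $g$ is linear and preserves $\omega$,
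\[
\int_0^{x'}\omega(y,dy)=\int_0^x\omega(gy,g\,dy)=\int_0^x\omega(y,dy).
\]
The theorem follows from \eqref{eq:vol}.
\end{proof}

\section{Proofs of Theorems \ref{thm:count}--\ref{thm:explicit}}\label{sec:class}

\subsection{The slopes}
Consider a long coincidence, take $g$ as in \eqref{eq:main}, and split $B_g$ into rational $2\times2$ blocks $B_{jk}:V_k\to V_j$. An invertible rational matrix $\beta$ acts on the lines $\R(-q,p)$, and hence on the slopes $p/q$. We denote the resulting rational M\"obius transformation by $[\beta]$.

\begin{lemma}\label{lem:blocks}
Each block row and each block column of $B_g$ contains a non-zero block. A non-zero block $B_{jk}$ is invertible, maps $(1,\tau_k)$ to a multiple of $(1,\tau_j)$, and satisfies $\alpha'_j=[B_{jk}](\alpha_k)$.
\end{lemma}

\begin{proof}
The $j$-th row is non-zero because $x'=B_gx$ and $\omega(x',\gamma'_j)\ne0$. If the $k$-th column vanished, $V_k$ would be orthogonal to $U$, whereas $x\in U_\C$ and $\omega(x,\gamma_k)\ne0$.

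By \eqref{eq:proj}, $\Pi_U(T)=T_0\cY_g$, and $g$ maps this space into $T$. So $B_g(T)\subset T$, that is, $B_{jk}(1,\tau_k)=\zeta(1,\tau_j)$ for some $\zeta\in\C$. Conjugating, $B_{jk}(1,\bar\tau_k)=\bar\zeta(1,\bar\tau_j)$. Hence $B_{jk}$ is zero if $\zeta=0$ and invertible otherwise. Finally, $B_g(\Lambda)\subset\Lambda'$ gives $B_{jk}\gamma_k\in\R\gamma'_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:blocks}, either $B_{11},B_{22}$ are both non-zero or $B_{12},B_{21}$ are both non-zero. Let $S$ consist of matrices representing the transformations $[B_{jk}]$, for all invertible blocks of all $B_g$ with $g\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(1) By Lemma \ref{lem:blocks}, $B_{12}=B_{21}=0$ and the diagonal blocks are invertible. Thus $U=V$ and $g=B_g$. It follows that $\det B_{kk}=1$ and that $g$ preserves the germ $\cL$. We treat $B_{11}$; the argument for $B_{22}$ is the same.

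The matrix $B_{11}$ preserves $\cL\cap(V_1)_\C$. By the evenness of $\Phi$, this is the curve $\cL\cap\{u_2=0\}$, which is tangent to $(1,\tau_1)$. Its exponential lies in an algebraic curve, namely a component of $\cX\cap\{e^{u_2}=1\}$. Since $\tau_1\notin\Q$, Lemma \ref{lem:log} shows that it is not the line $v_1=\tau_1u_1$. In the coordinates $(\xi,\eta)$ attached to the basis $(1,\tau_1),(1,\bar\tau_1)$, the curve is therefore
\[
\eta=c\,\xi^l+O(\xi^{l+1}),\qquad c\ne0,\quad l\ge2,
\]
and $B_{11}$ is $\operatorname{diag}(\zeta,\zeta^{-1})$ for some $\zeta$. Invariance of the curve gives $\zeta^{-1}=\zeta^l$. So $\zeta$ is a root of unity with $\zeta+\zeta^{-1}\in\Q$, and its order divides $4$ or $6$. Also $\zeta\in\Q+\Q\tau_1$, so $\zeta=\pm1$ unless $\tau_1\in\Q(\zeta)$.

Let $\zeta_1$ be $\sqrt{-1}$ if $\tau_1\in\Q(\sqrt{-1})$, let it be $e^{\pi\sqrt{-1}/3}$ if $\tau_1\in\Q(\sqrt{-3})$, and let it be $-1$ otherwise. Let $\beta_1$ be the unique rational matrix with $\beta_1(1,\tau_1)=\zeta_1(1,\tau_1)$. Then $B_{11}$ is a power of $\beta_1$, and $\sigma_1=[\beta_1]$ has order $2$, $3$ or $1$ respectively.

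(2) Here $\Q(\tau_1)=\Q(\tau_2)$, so neither cusp shape is quadratic. A rational matrix with eigenvector $(1,\tau_k)$ is then a scalar. Hence $B_{11}$ and $B_{22}$ are scalars. For the same reason, the invertible rational matrix $\beta$ mapping $(1,\tau_1)$ to a multiple of $(1,\tau_2)$ is unique up to a scalar. So $B_{21}$ is a multiple of $\beta$, and $B_{12}$ is a multiple of $\beta^{-1}$. The result follows, with $\rho=[\beta]$, from the alternative in the proof of Theorem \ref{thm:finite}.
\end{proof}

\subsection{The number of fillings}
By \eqref{eq:point}, the point $x'$ determines $\alpha'$. So Theorem \ref{thm:main} shows that at most $|\mathcal G|$ fillings with large coefficients have the same pseudo complex volume. To include fillings in which some coefficients are small, we need one more lemma.

\begin{lemma}\label{lem:twist}
Let $f$ be an even holomorphic function on $\cL$ such that $e^f$ is algebraic over the function field of $\cX$ and takes algebraic values at Dehn filling points. If two fillings with sufficiently large coefficients satisfy
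\begin{equation}\label{eq:twist}
\sum_k\lambda_k-\sum_k\lambda'_k+f(x)-f(x')\in2\pi\sqrt{-1}\,\Z,
\end{equation}
then $f(x)=f(x')$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples in which all coefficients tend to infinity. On $V\oplus V\oplus\R$, take the form $\Omega=\omega\oplus\omega\oplus0$, the algebraic branch
\[
\cZ=\{(y,y',f(y)-f(y')):y,y'\in\cL\},
\]
and the points $z_i=(x,x',f(x)-f(x'))$. As $f$ is even, $T_0\cZ=T\oplus T\oplus0$. The space $K(z_i)$ lies in $\Lambda\oplus\Lambda'\oplus\R$, so it is isotropic. By \eqref{eq:twist} it lies in the kernel of a form whose last coefficient is $1$, so it projects injectively to $\Lambda\oplus\Lambda'$. Hence no non-zero vector lies in infinitely many $K(z_i)$, and Proposition \ref{prop:span} applies. By its part (3), the last coordinate vanishes on $W$. So $f(x)=f(x')$ along a subsequence, a contradiction.
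\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Compactify the discrete set of slopes on each cusp by one point $*$. The product of these $n$ spaces is compact. It therefore suffices to show that each point $\alpha^0$ of the product has a neighbourhood on which the fibres of $\pvol$ have bounded size.

Let $I=\{k:\alpha^0_k\ne*\}$. We may assume that $|I|<n$, and that $\pvol$ is defined for some filling with $\alpha_k=\alpha^0_k$ for all $k\in I$. Let $\cN$ be obtained from $\cM$ by filling only the cusps in $I$, along the slopes $\alpha^0_k$. Then $\cN$ is the complement of a link of closed geodesics in a closed hyperbolic $3$-manifold. Such a complement has a complete hyperbolic structure of finite volume \cite{Koj}. The fillings of $\cM$ near $\alpha^0$ are the fillings of $\cN$ with large coefficients.

For $k\in I$, the $k$-th core is neither trivial nor peripheral in $\cN$. Otherwise, in the closed manifold just considered, it would be trivial or homotopic to a power of another core, which is impossible for distinct simple closed geodesics. So it is loxodromic in $\cN$. By Theorems \ref{thm:NZ} and \ref{thm:fill} for $\cN$, the sum $f$ of the complex lengths of the cores indexed by $I$ satisfies the hypotheses of Lemma \ref{lem:twist} for $\cN$.

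For two fillings of $\cM$ near $\alpha^0$, equality of pseudo complex volumes is the relation \eqref{eq:twist} for $\cN$. By Lemma \ref{lem:twist}, they form a long coincidence of $\cN$. Theorem \ref{thm:main} for $\cN$ now gives the required bound.
\end{proof}

\end{document}
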